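\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\la}{\langle q\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Degenerate H-J Equations with Nonlinear BC]{On the Large Time Behavior of Degenerate Second-Order Hamilton-Jacobi Equations with Nonlinear Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of degenerate parabolic Hamilton-Jacobi Equations in a bounded domain, with nonlinear Neumann or dynamical boundary conditions, converge up to a linear drift to solutions of the ergodic problem. The main case is that of Bellman equations with strictly convex Hamiltonians and a convex boundary condition. The diffusion is an arbitrary Lipschitz one, and no relation between it and the boundary is imposed. The structure assumption is local: in parts of the domain it may be replaced by ellipticity, without any convexity, or by the non-convex conditions of the first-order theory. The proof rests on a strong maximum principle for three functions which holds up to the boundary and needs no ellipticity.
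\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this article is the large time behavior of Hamilton-Jacobi Equations in a bounded domain, under nonlinear boundary conditions of Neumann or dynamical type. Convergence to a stationary profile is known in two extreme situations: when there is no diffusion, and when the diffusion is uniformly elliptic. Our purpose is to prove it for arbitrarily degenerate diffusions.

More precisely, we consider
\begin{equation}\tag{P}
\left\{
\begin{aligned}
&u_t+F(x,Du,D^2u)=0&&\text{in }\Om\times(0,\infty),\\
&\beta(x)u_t+B(x,Du)=0&&\text{on }\bO\times(0,\infty),\\
&u(x,0)=u_0(x)&&\text{on }\cO,
\end{aligned}\right.
\end{equation}
where $\Om\subset\R^n$ is a bounded domain and $\beta\ge0$. The choices $\beta\equiv0$ and $\beta\equiv1$ give the Cauchy-Neumann and the dynamical problem. The model equation is
\begin{equation}\label{model}
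u_t-\tr\big(\sigma(x)\sigma(x)^TD^2u\big)+H(x,Du)=0,
\end{equation}
where the Lipschitz matrix $\sigma$ may vanish, change rank, and be tangent to $\bO$ at some points and transversal at others. Equations and boundary conditions are always meant in the viscosity sense \cite{CIL}.

A function $v(x)-ct$ solves the first two lines of (P) when $(v,c)$ solves the \emph{ergodic problem}
\begin{equation}\tag{E}
F(x,Dv,D^2v)=c\ \text{ in }\Om,\qquad B(x,Dv)=\beta(x)c\ \text{ on }\bO.
\end{equation}
For degenerate equations $v$ need not be unique, even up to constants.

For \eqref{model}, our results read as follows. Let $H$ be strictly convex in $p$ with power growth, and let $B$ be oblique and convex in $p$. Then, whatever $\sigma$ is:\\
(i) there is exactly one constant $c$ for which (E) has a continuous solution;\\
(ii) for every $u_0\in C(\cO)$ there is a solution $v$ of (E) such that
\begin{equation}\label{conv}
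u(x,t)+ct\to v(x)\quad\text{uniformly on }\cO\text{ as }t\to\infty.
\end{equation}
The same holds for Bellman equations with controlled diffusion. Moreover, convexity of $F$ and $B$ is needed only near the points where ellipticity fails.

For first-order equations on compact manifolds, \eqref{conv} goes back to Namah and Roquejoffre \cite{NR} and Fathi \cite{F}; see also \cite{DS}. Barles and Souganidis \cite{BS1} gave a PDE proof which covers some non-convex Hamiltonians. Linear Neumann conditions were treated by Ishii \cite{I} and by Barles and Mitake \cite{BM}. Nonlinear Neumann and dynamical conditions were treated by Barles, Ishii and Mitake \cite{BIM}, which is our starting point. For uniformly parabolic equations convergence comes from the strong maximum principle: see \cite{BS2} for the periodic case and Da Lio \cite{D2} for nonlinear Neumann conditions.

Between these extremes, Cagnetti, Gomes, Mitake and Tran \cite{CGMT} proved \eqref{conv} for \eqref{model} on the torus, with smooth data and uniformly convex $H$, by the nonlinear adjoint method. See \cite{MT} for obstacle problems and \cite{GMT} for the limit profile. Ley and Nguyen \cite{LN} treated Bellman equations on the torus whose diffusion vanishes on a set and is nondegenerate off it. In \cite{CCR} the equation degenerates at the boundary in such a way that no boundary condition is imposed. To our knowledge, \eqref{conv} was not known for general $\sigma$ even when $H=|p|^2-f(x)$ and the boundary condition is $\partial u/\partial\nu=0$.

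Let us describe the method. As in \cite{BS1,BIM,BIM2}, we look at a maximum point of
\[
\mu u(x,t)+(1-\mu)v(x)-u(x,s)-\eta(s-t).
\]
There $u_t\ne0$, while strict convexity forces $Du=Dv$. This is a contradiction for first-order equations, but not in the presence of a diffusion. We therefore weight the viscosity inequalities as if the diffusions attached to $u$ and $v$ ran at slightly different speeds. This produces a gain. The mismatch between the diffusions is absorbed by translating $u$ and $v$ in opposite directions, and strict convexity makes this translation negligible. Trading a time change for a displacement is reminiscent of Krylov's quasiderivatives \cite{K}, and the use of three points goes back to the semiconcavity estimates of Ishii and Lions \cite{IL}.

The main difficulty is the boundary. Only tangential translations respect the boundary condition, and the remaining normal mismatch is larger than the gain. (See \cite{MN} for the related loss of semiconcavity under Neumann conditions.) We overcome this in two stages. We first exclude interior maximum points. The maximum set then lies in $\bO$, so we may add an arbitrarily large multiple of the squared distance to $\bO$ without moving it. This term absorbs the normal mismatch exactly where there is one.

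\medskip
The article is organized as follows. Section~\ref{prelim} contains the assumptions, the basic results on (P) and the main theorem. In Section~\ref{mono} we deduce convergence from a maximum principle for three functions, which is proved in Section~\ref{three}. The Appendix contains the test-functions and the proofs of the basic results, including a Lipschitz estimate up to the boundary.

\medskip
As for notation, $\nu$ is the outward unit normal, $B_R$ is the ball of radius $R$ centered at $0$, and $\|\cdot\|$ is the maximum norm on $\cO$. We write $D_1\chi,D_2\chi$ for the gradients of a function $\chi$ of two points. The constant $C$ may change from line to line.

\section{Preliminaries and Main Result}\label{prelim}

We consider operators of the form
\[
F(x,p,X)=\inf_b\sup_a\big\{-\tr(\sigma_{ab}(x)\sigma_{ab}(x)^TX)+H_{ab}(x,p)\big\},
\]
with arbitrary index sets and $n\times n$ matrices $\sigma_{ab}$. All bounds below are uniform in $a,b$.

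\begin{itemize}
\item[(A0)] $\Om$ is a bounded domain with a $C^3$-boundary.
\end{itemize}
We fix $\rho\in C^3(\R^n)$ with bounded derivatives, negative in $\Om$, positive outside $\cO$, and with $D\rho=\nu$ on $\bO$.
\begin{itemize}
\item[(A1)] $\sigma_{ab}$ is bounded and Lipschitz on $\cO$, and $H_{ab}$ is bounded and Lipschitz on $\cO\times B_R$ for each $R$.
\item[(A2)] $\beta\ge0$ is Lipschitz, and for some $\theta>0$ and all $\lambda\ge0$,
\begin{gather*}
B(x,p+\lambda\nu(x))-B(x,p)\ge\theta\lambda,\\
|B(x,p)-B(y,q)|\le C\big(|p-q|+(1+|p|)|x-y|\big).
\end{gather*}
\item[(A3)] There are $m>1$ and $c_0>0$ such that, for $\frac12\le\mu\le1$ and with $\Lambda=1+|p|+|q|$,
\begin{gather*}
H_{ab}(x,p)\ge c_0|p|^m-C,\\
|H_{ab}(x,p)-H_{ab}(y,q)|\le C\big(\Lambda^m|x-y|+\Lambda^{m-1}|p-q|\big),\\
\mu H_{ab}(x,p/\mu)\ge H_{ab}(x,p)+(1-\mu)(c_0|p|^m-C),\\
\mu B(x,p/\mu)\ge B(x,p)-C(1-\mu).
\end{gather*}
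\end{itemize}

Assumption (A3) serves only for the three basic results below. Its last two inequalities are automatic in the convex case. For $B$ this is clear. For $H=H_{ab}(x,\cdot)$ and $\xi\in\partial H(p)$ we have $\mu H(p/\mu)-H(p)\ge(1-\mu)H^*(\xi)$, where $H^*$ is the Legendre transform. The first two inequalities give $H^*(\xi)\ge|\xi|^{m/(m-1)}/C-C$ and $|\xi|\ge|p|^{m-1}/C-C$.

Typical boundary operators are $\sup_\alpha\{\gamma_\alpha(x)\cdot p-g_\alpha(x)\}$, from the control of reflected diffusions, and the capillary operator $p\cdot\nu-\vartheta(x)\sqrt{1+|p|^2}$ with $|\vartheta|<1$.

The next three results assume (A0)--(A3). They are proved in the Appendix.

\begin{thm}[Comparison]\label{comparison}
Let $u$ and $v$ be, respectively, a locally bounded upper semicontinuous subsolution and lower semicontinuous supersolution of {\rm(P)}. If $u(\cdot,0)\le v(\cdot,0)$, then $u\le v$.
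\end{thm}

\begin{thm}[Existence and Regularity]\label{existence}
For each $u_0\in C(\cO)$, {\rm(P)} has a unique continuous solution. If $u,\tilde u$ are two solutions, then $t\mapsto\|u(\cdot,t)-\tilde u(\cdot,t)\|$ is nonincreasing. For $u_0$ in a dense subset of $C(\cO)$, the solution is Lipschitz continuous on $\cO\times[0,\infty)$.
\end{thm}

\begin{prop}[Boundedness]\label{bounded}
There is a constant $c$ such that $u+ct$ is bounded for every solution $u$ of {\rm(P)}. Problem {\rm(E)} has no continuous solution for any other constant.
\end{prop}

Replacing $u,H_{ab},B$ by $u+ct,H_{ab}-c,B-\beta c$, we assume from now on that $c=0$. The structure assumption for convergence is the following.

\begin{itemize}
\item[(A4)] There are a sign $\pm$ and $\eta_0>0$ such that each point of $\cO$ has a neighborhood $V$ in $\cO$ where one of the next three conditions holds.
\item[(A4)$_c$] In $V$ the coefficients do not depend on $b$, and $B$ is convex in $p$. For each $R>1$,
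\[
\inf\Big\{H_a(x,p)+H_a(x,q)-2H_a\big(x,\tfrac{p+q}2\big)\Big\}>0,
\]
the infimum being over all $a$, $x\in V$ and $p,q\in B_R$ with $|p-q|\ge1/R$.
\item[(A4)$_e$] In $V$ we have $\sigma_{ab}\sigma_{ab}^T\ge\lambda I$ for some $\lambda>0$.
\item[(A4)$_\pm$] In $V$ we have $\sigma_{ab}=0$, and $B$ is convex in $p$. With $H(x,p):=F(x,p,0)$, if $0<\pm\eta\le\eta_0$, $0<\mu<1$, $H(x,p_1)\le\eta/\mu$ and $H(x,p_2)\le0$, then $H(x,\mu p_1+(1-\mu)p_2)<\eta$.
\end{itemize}

\begin{thm}[Large-Time Asymptotics]\label{main}
Assume {\rm(A0)--(A4)}. For every $u_0\in C(\cO)$, the solution $u$ of {\rm(P)} converges uniformly on $\cO$, as $t\to\infty$, to a solution $v\in C(\cO)$ of {\rm(E)}.
\end{thm}

\begin{rem}
(i) For \eqref{model} with $H$ strictly convex and $B$ convex, (A4)$_c$ holds with $V=\cO$ by compactness. This gives the statements of the Introduction.

(ii) Condition (A4)$_e$ requires no convexity of $F$ or $B$. For $\sigma=0$ and convex $B$, condition (A4)$_\pm$ follows from assumption (A6)$_\pm$ of \cite{BIM}. The three conditions may be used in different parts of the same domain. For purely first-order equations, \cite{BIM} needs less regularity and growth than (A0)--(A3).

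(iii) Convexity alone is not sufficient, even if the normal diffusion is nondegenerate. In the annulus $1<|x|<2$ of $\R^2$, with polar angle $\vartheta$, the function $\sin(\vartheta-t)$ solves
\[
u_t-D^2u\,x\cdot x+x^\perp\cdot Du+(|Du|-1)_+^2=0,\qquad \partial u/\partial\nu=0 .
\]
\end{rem}

\section{Asymptotic Behavior I: monotonicity in time}\label{mono}

By an \emph{entire solution} we mean a solution of the first two lines of (P) on $\cO\times\R$.

\begin{thm}[Monotonicity]\label{thm:mono}
Assume {\rm(A0)--(A2)} and {\rm(A4)}. If $U$ is a bounded Lipschitz entire solution, then $\pm U$ is nondecreasing in $t$. In particular, if {\rm(A4)$_c$} or {\rm(A4)$_e$} holds near every point, then $U$ does not depend on $t$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{existence} and the stability of viscosity solutions, we may assume that $u$ is Lipschitz. It is bounded by Proposition \ref{bounded}. Hence, along some $t_j\to\infty$, the functions $u(\cdot,t_j+\cdot)$ converge locally uniformly to a bounded Lipschitz entire solution $U$.

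For $\tau>0$, the quantity $\|u(\cdot,t+\tau)-u(\cdot,t)\|$ is nonincreasing in $t$. Therefore $\|U(\cdot,t+\tau)-U(\cdot,t)\|$ does not depend on $t$. By Theorem \ref{thm:mono}, $U(\cdot,t)$ converges uniformly as $t\to\infty$, so this constant is $0$. Thus $U=v(x)$ solves (E). Finally, $\|u(\cdot,t)-v\|$ is nonincreasing and tends to $0$ along $t_j$.
\end{proof}

Theorem \ref{thm:mono} rests on the following lemma.

\begin{lem}\label{key}
Assume {\rm(A0)--(A2)}. Let $W$ be a Lipschitz entire solution and $v$ a Lipschitz subsolution of {\rm(E)} with $c=0$. Let $\eta\ne0$ and $0<\mu\le1$, and suppose that
\[
\Theta(x,t,s):=\mu W(x,t)+(1-\mu)v(x)-W(x,s)-\eta(s-t)
\]
has a local maximum on $\cO\times\R^2$ at $(x_0,t_0,s_0)$.\\
{\rm(i)} If $\mu<1$, then {\rm(A4)$_c$} does not hold near $x_0$. Nor does {\rm(A4)$_\pm$}, provided $0<\pm\eta\le\eta_0$.\\
{\rm(ii)} If $\mu=1$, $x_0\in\bO$ and {\rm(A4)$_e$} holds near $x_0$, then each neighborhood of $(x_0,t_0,s_0)$ contains a point of $\Om\times\R^2$ where $\Theta$ takes the same value.
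\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $\mathcal H$ be the closure of the set of time translates of $U$ for locally uniform convergence. It is a compact, translation invariant set of entire solutions. The function $v:=\sup_tU(\cdot,t)$ is a Lipschitz subsolution of (E), and $W\le v$ for all $W\in\mathcal H$. Set
\[
M_\mu:=\sup\{\Theta(x,t,s): W\in\mathcal H,\ x\in\cO,\ \eta(s-t)\ge0\}.
\]
If the theorem fails, we can fix $\eta$ with $0<\pm\eta\le\eta_0$ and $M_1>0$. Then $M_\mu\ge M_1$.

We may take $t=0$ and $s$ bounded in the supremum, so it is attained. Since $\Theta(x,t,t)\le C(1-\mu)$, maximizers have $s\ne t$ when $\mu$ is close to $1$. They are thus local maximum points of $\Theta$.

Let $\mathcal U$ be the relatively open set of points near which (A4)$_c$ or (A4)$_\pm$ holds. By Lemma \ref{key} (i), maximizers for $\mu<1$ close to $1$ have $x\notin\mathcal U$. Letting $\mu\to1$, we get a maximizer $(W,x_0,t_0,s_0)$ for $\mu=1$ with $x_0\notin\mathcal U$. So (A4)$_e$ holds near $x_0$. By Lemma \ref{key} (ii), we may pass to a nearby maximizer and assume that $x_0\in\Om$.

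The function $w(x,\tau):=W(x,t_0+\tau)-W(x,s_0+\tau)$ attains a positive maximum at $(x_0,0)$. Since $W$ is Lipschitz, the usual doubling of variables shows that, for $x$ in a ball around $x_0$,
\[
w_\tau-\sup_{\lambda I\le A\le CI}\tr(AD^2w)-C|Dw|\le0 .
\]
By the strong maximum principle \cite{D1}, a subsolution of this uniformly parabolic equation which attains its maximum at an interior point is constant at all earlier times. Hence $w(x_0,\tau)=w(x_0,0)>0$ for all $\tau\le0$. Summing over $\tau=-j|s_0-t_0|$, $j=1,2,\dots$, contradicts the boundedness of $W$.
\end{proof}

\section{Asymptotic Behavior II: a maximum principle for three functions}\label{three}

This section is devoted to the proof of Lemma \ref{key}. We argue by contradiction and set $\kap:=1-\mu$.

We use \cite[Theorem 3.2]{CIL} in the following form. Let $w_i$ be upper semicontinuous on locally compact sets, and let $\sum_iw_i(x_i)-\varphi$ have a local maximum, with $\varphi\in C^2$. Then for each $\gamma>0$ there are matrices $X_i$ such that $(D_{x_i}\varphi,X_i)\in\overline J^{2,+}w_i(x_i)$ and $\operatorname{diag}(X_i)\le D^2\varphi+\gamma I$.

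\medskip
\textbf{Step 1. Reduction.}
If $x_0\in\bO$, we make a $C^3$ change of variables with $\rho$ as last coordinate. Near $x_0$ we then have $\Om=\{x_n<0\}$ and $\nu=e_n$. The variable $p$ is transformed linearly, and $H_{ab}$ acquires a term which is linear in $p$, Lipschitz in $x$, and zero when $\sigma_{ab}=0$. Thus (A1), (A2) and the three conditions in (A4) are preserved.

Subtracting a constant from $\Theta$, we assume that its local maximum is $0$. Let $\mathcal N$ be the set of points of $\cO\times\R^2$ within distance $r$ of $(x_0,t_0,s_0)$, with $r$ so small that $\Theta\le0$ on $\mathcal N$. Put $\mathcal C:=\mathcal N\cap\{\Theta=0\}$. It is enough to reach a contradiction in two cases:
\begin{itemize}
\item[(a)] $x_0\in\Om$ and $\mu<1$;
\item[(b)] $x_0\in\bO$ and $\mathcal C\subset\bO\times\R^2$.
\end{itemize}
Indeed, if (ii) fails, then (b) holds for small $r$. As for (i), the points of $\mathcal C$ near $(x_0,t_0,s_0)$ are also local maximum points. So once (a) is excluded, (b) holds for small $r$.

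We write the proof in case (b) with $\mu<1$. Let $P$ be the orthogonal projection onto $e_n^\perp$. Let $\chi^1,\chi^2$ be the functions $\chi_\ep$ of Lemma \ref{test} for the boundary operators $B-\beta\eta/\mu$ and $B$, respectively.

The other cases are simpler. In case (a), take $P=I$, $\chi^i(x,z)=|x-z|^2/2\ep$ and $K_2=K_3=0$ below, and skip Step 3; the last term of \eqref{trace} is then absent. If $\mu=1$, delete the variables $y,h$ and all the terms containing them.

\medskip
\textbf{Step 2. The penalized function.}
Define
\begin{align*}
\Phi:={}&\mu W(x,t)+\kap v(y)-W(z,s)-\eta(s-t)\\
&-\mu\chi^1(x-\kap h,z)-\kap\chi^2(y+\mu h,z)-\mu\kap\frac{|h|^4}{4\ep^3}-\ep\phi,\\
\phi:={}&K_1\big(|z-x_0|^2+|t-t_0|^2+|s-s_0|^2\big)+K_2(x_n+y_n+z_n)-K_3z_n^2 .
\end{align*}
We maximize $\Phi$ over $(z,t,s)\in\mathcal N$, over $x,y\in\cO$ within distance $2r$ of $x_0$, and over $h=Ph$ with $|h|\le r$. From now on $(x,y,z,t,s,h)$ is a maximum point.

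We shall fix $K_1$, $K_2$, a number $\Gamma$ and $K_3$, in this order, and then let $\ep\to0$. The symbols $C$ and $O(\cdot)$ may depend on $W,v,\mu,\eta,r$, and on $K_1,K_2$ once these are fixed. They \emph{never depend on $\Gamma$ or $K_3$}. The symbol $o(\cdot)$ and the required smallness of $\ep$ may depend on everything.

Compare the maximum with the value obtained by replacing $(x,y,h)$ by $(z,z,0)$. Using \eqref{T1} and the Lipschitz continuity of $W$ and $v$, we get
\begin{equation}\label{close}
|x-z|+|y-z|+|h|\le C\ep .
\end{equation}
Comparing next with the point $(x_0,x_0,x_0,t_0,s_0,0)$, we get
\[
-C\ep\le\max\Phi\le\Theta(z,t,s)+C\ep-\ep\phi .
\]
It follows that all limit points of $(z,t,s)$ lie in $\mathcal C$, and that $\phi\le C$. By (b),
\begin{equation}\label{zn}
x_n,\ y_n,\ z_n\to0 .
\end{equation}
So we can fix $K_1$, independently of $K_2$ and $K_3$, such that $(z,t,s)$ is within $r/2$ of $(x_0,t_0,s_0)$ for small $\ep$. The only constraints which can be active are then $x,y,z\in\cO$.

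Let $q_1:=D_1\chi^1(x-\kap h,z)$ and $q_2:=D_1\chi^2(y+\mu h,z)$. By \eqref{close}, the quantity $\omega$ of Lemma \ref{test} is $O(\ep)$ for both test-functions, and $|q_i|\le C$. The time derivatives and gradients with which $W(x,t)$, $v(y)$ and $W(z,s)$ are tested are, by \eqref{T2},
\begin{equation}\label{grad}
\begin{aligned}
&\tau_1=-\eta/\mu+O(\ep),&&p_1=q_1+\ep K_2e_n/\mu,\\
&&&p_2=q_2+\ep K_2e_n/\kap,\\
&\tau_0=-\eta+O(\ep),&&p_0=\mu q_1+\kap q_2-\ep K_2e_n+2\ep K_3z_ne_n+O(\ep).
\end{aligned}
\end{equation}
Here $O(\ep)$ does not depend on $K_2$. Differentiating $\Phi$ in $h$ gives
\begin{equation}\label{heq}
P(p_1-p_2)=|h|^2h/\ep^3 .
\end{equation}

\medskip
\textbf{Step 3. The boundary conditions do not hold.}
If $x\in\bO$, then $x-\kap h\in\bO$, because $h$ is tangential. By \eqref{T3}, \eqref{close} and (A2),
\[
\beta(x)\tau_1+B(x,p_1)\ge\theta K_2\ep-C\ep .
\]
In the same way, $B(y,p_2)\ge\theta K_2\ep-C\ep$ if $y\in\bO$.

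If $z\in\bO$, then \eqref{T3} gives $B(z,q_1)\le\beta(z)\eta/\mu+C\ep$ and $B(z,q_2)\le C\ep$. We use the convexity of $B$, which is not needed when $\mu=1$, and the fact that $z_n=0$. This yields
\[
\beta(z)\tau_0+B(z,p_0)\le C\ep-\theta K_2\ep .
\]
We fix $K_2$ with $\theta K_2>C$. Then the interior inequalities must hold at all three points. Also, by \eqref{zn} and \eqref{grad},
\begin{equation}\label{mean}
p_0=\mu p_1+\kap p_2+O(\ep)+o(\ep).
\end{equation}

\medskip
\textbf{Step 4. The second-order terms.}
Give $x,y,z$ the increments $\xi_1,\xi_2,\zeta$, and give $h$ the increment $k:=P(\xi_1-\xi_2)$. This eliminates the variable $h$. It does not change the first derivatives, since $D_h\Phi=0$. By \eqref{T4} and the theorem recalled above, there are matrices $X_1,X_2,X_0$ such that
\begin{equation}\label{visc}
\begin{gathered}
F(x,p_1,X_1)\le\eta/\mu+C\ep,\qquad F(y,p_2,X_2)\le0,\\
F(z,p_0,X_0)\ge\eta-C\ep,
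\end{gathered}
\end{equation}
and, for all $\xi_1,\xi_2,\zeta$,
\begin{align*}
\mu X_1\xi_1\cdot\xi_1+\kap X_2\xi_2\cdot\xi_2-X_0\zeta\cdot\zeta
\le{}&\frac C\ep\big(|\xi_1-\kap k-\zeta|^2+|\xi_2+\mu k-\zeta|^2\big)+C\frac{|h|^2}{\ep^3}|k|^2\\
&+C\ep\big(|\xi_1|^2+|\xi_2|^2+|\zeta|^2\big)-2\ep K_3\zeta_n^2 .
\end{align*}

Let $\delta:=\Gamma\ep$. Let $\sigma$ be any of the $\sigma_{ab}$, and put $A:=\sigma\sigma^T$. For $j=1,\dots,n$ we choose
\[
\xi_1=(1+\kap\delta)\sigma(x)e_j,\qquad\xi_2=(1-\mu\delta)\sigma(y)e_j,\qquad\zeta=\sigma(z)e_j .
\]
By \eqref{close}, $k=\delta P\zeta+O(\ep)$. Hence
\[
\xi_1-\kap k-\zeta=\kap\delta(I-P)\zeta+O(\ep),\qquad
\xi_2+\mu k-\zeta=-\mu\delta(I-P)\zeta+O(\ep).
\]
So only the normal part of the mismatch remains. Summing over $j$, we obtain
\begin{multline}\label{trace}
\mu(1+\kap\delta)^2\tr(A(x)X_1)+\kap(1-\mu\delta)^2\tr(A(y)X_2)-\tr(A(z)X_0)\\
\le C\ep+C\Gamma^2\ep\,|h/\ep|^2+(C\Gamma^2-2K_3)\,\ep\,|\sigma(z)^Te_n|^2 .
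\end{multline}

\medskip
\textbf{Step 5. Conclusion.}

\emph{Assume {\rm(A4)$_c$}.} Take $\Gamma$ with $\Gamma\eta<0$, and $K_3$ so large that the last term of \eqref{trace} is nonpositive. Choose an index $a$ which realizes $F(z,p_0,X_0)$ up to $\ep$. The first two inequalities in \eqref{visc} hold for this index. Multiply them by $\mu(1+\kap\delta)^2$ and $\kap(1-\mu\delta)^2$, add them, and subtract the third one. With \eqref{trace}, this gives
\begin{multline*}
\mu(1+\kap\delta)^2\big(H_a(x,p_1)-\eta/\mu\big)+\kap(1-\mu\delta)^2H_a(y,p_2)-H_a(z,p_0)+\eta\\
\le C\ep+C\Gamma^2\ep\,|h/\ep|^2 .
\end{multline*}
Set
\[
G:=\mu H_a(z,p_1)+\kap H_a(z,p_2)-H_a(z,\mu p_1+\kap p_2)\ge0 .
\]
By (A1), \eqref{close}, \eqref{mean} and $\delta^2=o(\ep)$, the left-hand side above equals
\[
G+2\mu\kap\delta\big(H_a(z,p_1)-H_a(z,p_2)\big)-2\kap\delta\eta+O(\ep)+o(\ep).
\]
Dividing by $\ep$, we arrive at
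\begin{equation}\label{final}
\frac G\ep+2\kap|\Gamma\eta|\le C+C|\Gamma|\,|p_1-p_2|+C\Gamma^2|h/\ep|^2+o(1).
\end{equation}
The right-hand side is bounded as $\ep\to0$, so $G\to0$. Now $G$ is at least $\min\{\mu,\kap\}$ times the midpoint expression in (A4)$_c$. Hence $p_1-p_2\to0$, and then $h/\ep\to0$ by \eqref{heq}. In the limit, \eqref{final} becomes $2\kap|\Gamma\eta|\le C$. This is false if $|\Gamma|$ was chosen large.

\emph{Assume {\rm(A4)$_\pm$}.} Take $\Gamma=K_3=0$. Here $F$ does not depend on $X$. We pass to the limit along a subsequence in \eqref{visc} and \eqref{mean}. This gives $\bar x,\bar p_1,\bar p_2$ with
\[
H(\bar x,\bar p_1)\le\eta/\mu,\qquad H(\bar x,\bar p_2)\le0,\qquad H(\bar x,\mu\bar p_1+\kap\bar p_2)\ge\eta,
\]
contrary to (A4)$_\pm$. This completes the proof of (i).

\emph{Assume {\rm(A4)$_e$} and $\mu=1$.} Take $\Gamma=0$. Choose $b$ which realizes the infimum in $F(x,p_1,X_1)$ up to $\ep$. For this $b$, choose $a$ which realizes the supremum at $(z,p_0,X_0)$ up to $\ep$. Subtracting the two inequalities in \eqref{visc} and using \eqref{mean} and \eqref{trace}, we get
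\[
2K_3|\sigma_{ab}(z)^Te_n|^2\le C+o(1).
\]
This contradicts ellipticity if $K_3$ is large, and (ii) is proved.\qed

\section{Appendix}

\subsection{Construction of test-functions}

The construction is a variant of the one of Barles \cite{B2}.

\begin{lem}\label{ext}
Let $g:\R^k\to\R$ be Lipschitz, let $\varrho\in C_c^\infty(\R^k)$ have integral $1$, and set $G(Y,r):=r\int g(Y-rw)\varrho(w)\,dw$. Then $G$ is $C^1$, $DG$ is Lipschitz, and
\[
|D_YG|+|\partial_rG-g(Y)|\le C|r| .
\]
\end{lem}

\begin{proof}
Integration by parts gives
\[
D_YG=\int g(Y-rw)D\varrho\,dw,\qquad
\partial_rG=\int g(Y-rw)\big(\varrho-\operatorname{div}(w\varrho)\big)\,dw .
\]
Both expressions are Lipschitz in $(Y,r)$. At $r=0$ they equal $0$ and $g(Y)$.
\end{proof}

We need the next lemma for two kinds of pairs $(\mathcal O,\mathcal B)$. The first is $\mathcal O=\Om$ and $\mathcal B=B-\beta f$ with $f\in\R$. The second is $\mathcal O=\Om\times\R$ with the operator $\mathcal B=\beta(x)\tau+B(x,p)$ acting on space-time gradients $(p,\tau)$. Both satisfy (A2). The construction applies unchanged near a boundary point after flattening, with $\rho(x)=x_n$.

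\begin{lem}\label{test}
There are $C,r_0>0$ and $C^1$ functions $\chi_\ep(x,y)$, $0<\ep\le1$, with the following properties. For $x,y\in\overline{\mathcal O}$, write $q=(x-y)/\ep$ and $\omega=\ep(1+|q|^2)$. Then
\begin{gather}
\tfrac14\ep|q|^2-C\ep\le\chi_\ep\le C\omega,\label{T1}\\
|D_1\chi_\ep|\le C(1+|q|),\qquad|D_1\chi_\ep+D_2\chi_\ep|\le C\omega,\label{T2}\\
\mathcal B(x,D_1\chi_\ep)\ge-C\omega\ \text{ if }x\in\partial\mathcal O,\qquad
\mathcal B(y,D_1\chi_\ep)\le C\omega\ \text{ if }y\in\partial\mathcal O,\label{T3}
\end{gather}
and, for $(\xi,\zeta)$ small enough,
\begin{multline}\label{T4}
\chi_\ep(x+\xi,y+\zeta)\le\chi_\ep+D_1\chi_\ep\cdot\xi+D_2\chi_\ep\cdot\zeta\\
+C|\xi-\zeta|^2/\ep+C\omega(|\xi|^2+|\zeta|^2).
\end{multline}
Moreover, $|D_1\chi_\ep|\ge|q|/4-C$ if $|x-y|\le r_0$.
\end{lem}

\begin{proof}
Put $\la=(1+|q|^2)^{1/2}$. For $y\in\partial\mathcal O$, define $g(y,q)$ by $\mathcal B(y,q+g\nu(y))=0$. By (A2), $|g|\le C\la$, $g$ is Lipschitz in $q$, and it is $C\la$-Lipschitz in $y$. It depends only on the space component $y'$ of $y$. Projecting onto the boundary and cutting off, we extend $g$ to $y'\in\R^n$ with the same bounds and with compact support in $y'$.

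The function $(Y,q)\mapsto g(Y/\la,q)$ is then globally Lipschitz. Let $G(Y,q,r)$ be associated with it by Lemma \ref{ext}, and put $J(y,q,r):=G(\la y',q,r)$. For $y'$ bounded,
\begin{gather*}
|J|\le C|r|(\la+|r|),\qquad|D_yJ|\le C\la|r|,\\
|D_qJ|+|\partial_rJ-g(y,q)|\le C|r| .
\end{gather*}
For a large constant $A$ we define
\[
\chi_\ep(x,y):=\ep\Big(\frac{|q|^2}2+\frac{Ar^2}2+J(y,q,r)\Big),\qquad r:=\frac{\rho(x)-\rho(y)}\ep .
\]
Note that $|r|\le C|q|$ and $\la|x-y|\le\omega$. Young's inequality gives \eqref{T1}. Next,
\[
D_1\chi_\ep=q+\big(g(y,q)+Ar\big)D\rho(x)+O(|r|),
\]
where $O(|r|)$ does not depend on $A$, and
\[
D_1\chi_\ep+D_2\chi_\ep=\ep D_yJ+(Ar+\partial_rJ)\big(D\rho(x)-D\rho(y)\big).
\]
This gives \eqref{T2}.

If $x\in\partial\mathcal O$, then $r\ge0$ and $g(y,q)=g(x,q)+O(\omega)$. Hence $\mathcal B(x,D_1\chi_\ep)\ge\theta Ar-Cr-C\omega$. If $y\in\partial\mathcal O$, then $r\le0$, and replacing $D\rho(x)$ by $\nu(y)$ costs $O(\omega)$. Hence $\mathcal B(y,D_1\chi_\ep)\le\theta Ar+C|r|+O(\omega)$. For $A$ large, \eqref{T3} follows.

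Since $D\rho(x)\cdot q=r+O(|x-y||q|)$, for $A$ large we also have
\[
D_1\chi_\ep\cdot q\ge\tfrac12|q|^2-C-C|x-y|\la^2 .
\]
This proves the last assertion.

It remains to check \eqref{T4}. As $DG$ is Lipschitz and $|D_YG|\le C\la$, the Taylor remainder of $\frac12|q|^2+\frac A2r^2+J$ for small increments $(dy,dq,dr)$ is at most
\[
C\big(\la^2|dy|^2+|dq|^2+|dr|^2\big).
\]
Here $dy=\zeta$, $dq=(\xi-\zeta)/\ep$, and $|dr|\le C(|\xi-\zeta|/\ep+\la(|\xi|+|\zeta|))$ for small increments. The quadratic part of $dr$ contributes to $\chi_\ep$ at most
\[
C\la\big|D^2\rho(x)\xi\cdot\xi-D^2\rho(y)\zeta\cdot\zeta\big|
\le C\la\big(|\xi-\zeta|(|\xi|+|\zeta|)+|x-y||\zeta|^2\big).
\]
Young's inequality now gives \eqref{T4}.
\end{proof}

\subsection{Comparison result}

In the rest of the Appendix, $\chi_\ep$ and $\omega$ are those of Lemma \ref{test} for $\mathcal O=\Om\times\R$. The same computation gives both comparison and the Lipschitz estimate.

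\begin{lem}\label{two}
Let $u$ be a subsolution and $v$ a supersolution of {\rm(P)}. Let $0<\kap\le\frac12$ and $\alpha,\eta,T>0$. Let $k(t)$ be smooth with $|k'|\le C_0$, and let $\tilde\rho\in C^2(\cO)$ satisfy $D\tilde\rho=\nu$ on $\bO$. Suppose that
\[
(1-\kap)u(x,t)+\kap k(t)-v(y,s)-\chi_\ep-\alpha\big(\tilde\rho(x)+\tilde\rho(y)\big)-\frac\eta{T-t}
\]
has a local maximum at a point with $0<t<T$ and $s>0$. Put $p:=D_x\chi_\ep+\alpha D\tilde\rho(x)$ and $\Lambda:=1+|p|+\alpha$. If $\alpha\ge C_1(\omega+\kap)$, then
\begin{equation}\label{twoineq}
\eta/T^2+c_0\kap|p|^m\le C_1\kap+C_2\big(\Lambda^{m-1}\alpha+\Lambda^m|x-y|\big).
\end{equation}
Here $C_1\ge1$ depends only on the data and $C_0$, while $C_2$ depends also on $\tilde\rho$.
\end{lem}

\begin{proof}
By (A3), the function $w:=(1-\kap)u+\kap k-\eta/(T-t)$ is a subsolution of
\[
w_t+F(x,Dw,D^2w)+c_0\kap|Dw|^m\le C\kap-\eta/T^2,\qquad\beta w_t+B(x,Dw)\le C\kap .
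\]
By \eqref{T2} and \eqref{T3}, the boundary operator evaluated on the test-function is at least $\theta\alpha-C\omega$ at $x$ if $x\in\bO$. It is at most $C\omega-\theta\alpha$ at $y$ if $y\in\bO$. So for $C_1$ large both interior inequalities hold.

The two space-time gradients differ by $O(\alpha)$, since $\omega\le\alpha$. By \eqref{T4} and \cite[Theorem 3.2]{CIL}, the difference of the trace terms is at most $C(|x-y|^2/\ep+\omega+\alpha)\le C\alpha$, for every $a,b$. Subtracting the two inequalities and using (A3) gives \eqref{twoineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Otherwise $u-v-\eta/(T-t)$ has a positive supremum over $t<T$, for some $T,\eta>0$. Maximize the function of Lemma \ref{two} over $t<T$, $s\le T+1$, with $k=0$, $\tilde\rho=\rho$ and $\alpha=2C_1\kap$.

Fix $\kap$ small and let $\ep\to0$. By \eqref{T1} and semicontinuity, the maximum points satisfy $\omega\to0$, and $t,s$ stay away from $0$. Then \eqref{twoineq} reads
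\[
\eta/T^2+c_0\kap|p|^m\le C\kap\Lambda^{m-1}+o(1)\Lambda^m .
\]
Young's inequality yields $\eta/T^2\le C\kap$ with $C$ independent of $\kap$. This is false for small $\kap$.
\end{proof}

\subsection{Existence and regularity}

The gradient bound below is of weak Bernstein type \cite{B1}; compare \cite{AT} for interior estimates.

\begin{proof}[Proof of Theorem \ref{existence}]
\emph{Existence.} Let $\mathcal D$ be the set of $u_0\in C^{1,1}(\cO)$ with $B(x,Du_0)=0$ on $\bO$. This set is dense in $C(\cO)$. Indeed, given a smooth $w$, choose a Lipschitz function $g$ with $B(x,Dw+g\nu)=0$ on $\bO$, and let $G$ be given by Lemma \ref{ext}. Let $\zeta$ be a cut-off function equal to $1$ near $0$. Then $w+\zeta(\rho/\tau)G(x,\rho(x))$ belongs to $\mathcal D$ and tends to $w$ as $\tau\to0$.

If $u_0\in\mathcal D$, then $u_0\pm C_0t$ are a super- and a subsolution for some $C_0$. Perron's method and Theorem \ref{comparison} give a continuous solution with
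\[
|u(x,t)-u(x,s)|\le C_0|t-s| .
\]
The contraction property follows from Theorem \ref{comparison}. It gives existence for all $u_0\in C(\cO)$. It remains to bound $Du$ when $u_0\in\mathcal D$.

\emph{Gradient bound in terms of the oscillation.} Fix $T$ and set
\[
R:=1+C_0+\Lip(u_0)+\max_{t\le T}\osc u(\cdot,t).
\]
We claim that
\begin{equation}\label{lip}
\Lip u(\cdot,t)\le CR\quad\text{for }t\le T,\text{ with $C$ independent of $T$.}
\end{equation}
Choose a smooth $k$ with $|k'|\le C_0$ and $|u(x,t)-k(t)|\le R$ for $t\le T$. We shall fix large constants $K_1$, $K_2$ and $L/R$, in this order, with $L\ge16K_2R$. Put $\tilde\rho:=\tanh(8K_1\rho)/(8K_1)$ and
\[
Z:=1+K_1\big(\tilde\rho(x)+\tilde\rho(y)\big)+\frac{K_2}L\big(u(x,t)-k(t)\big)\in[\tfrac12,\tfrac32].
\]
For $\eta>0$, consider
\[
\Phi:=u(x,t)-u(y,s)-\chi_\ep-\ep L^2Z-\frac\eta{T-t}
\]
as a function of $x,y$, $t<T$, $s$, and also of $\ep\in(0,1]$. If $\Phi\le0$ for every $\eta$, then the choice $s=t$, $\ep=|x-y|/L$ gives \eqref{lip}. So suppose that $\sup\Phi>0$.

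Write $\ell=|(x,t)-(y,s)|$. Wherever $\Phi>0$, \eqref{T1} gives
\[
\frac{\ell L}2\le\frac{\ell^2}{4\ep}+\frac{\ep L^2}4<u(x,t)-u(y,s)\le R(1+\ell).
\]
Hence $0<\ell\le4R/L$ and $\ep L^2\le8R$. Also $t,s>0$, since otherwise $u(x,t)-u(y,s)\le2R\ell$. As $u$ is continuous, the supremum is attained, with $\ep>0$.

At a maximum point, comparison with the value at $\ep'=\ell/L$ gives $\ell^2/\ep+\ep L^2\le C\ell L$. Therefore
\[
L/C\le\ell/\ep\le CL,\qquad\omega\le C\ep L^2,
\]
with $C$ independent of $K_1$ and $K_2$.

For this $\ep$, $\Phi$ is up to a constant the function of Lemma \ref{two}, with $v=u$ and
\[
\kap=K_2\ep L\le\tfrac12,\qquad\alpha=K_1\ep L^2\le8K_1R .
\]
Since $\kap\le\ep L^2$, we can fix $K_1$ so that $\alpha\ge C_1(\omega+\kap)$. Maximality in $s$ and \eqref{T2} give $|\partial_t\chi_\ep|\le C_0+C\omega$. So, for $L/R$ large, \eqref{T2} and the last assertion of Lemma \ref{test} give $L/C\le|p|\le CL$. Dividing \eqref{twoineq} by $\ep L^{m+1}$, we obtain
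\[
K_2/C\le C_1K_2L^{-m}+C,
\]
with $C$ independent of $K_2$ and $L$. This is false if $K_2$ and then $L/R$ are large. Thus \eqref{lip} holds.

\emph{Bound on the oscillation.} If $\osc u(\cdot,t)$ were unbounded, there would be times $t_j$ such that
\[
R_j:=\osc u(\cdot,t_j)=\max_{t\le t_j}\osc u(\cdot,t)\to\infty .
\]
By \eqref{lip}, a subsequence of $w_j:=(u(\cdot,t_j)-\min u(\cdot,t_j))/R_j$ converges uniformly to some $w$ with $\osc w=1$. As $|u_t|\le C_0$, we have $F(x,R_jDw_j,R_jD^2w_j)\le C_0$ in $\Om$. Divide by $R_j^m$ and use (A3) and $m>1$. In the limit, $|Dw|\le0$ in $\Om$, so $w$ is constant, a contradiction. Hence $R$ is bounded independently of $T$, and \eqref{lip} completes the proof.
\end{proof}

\subsection{The additive eigenvalue}

\begin{proof}[Proof of Proposition \ref{bounded}]
Let $u$ be a Lipschitz solution. Set
\[
M^+(t):=\max_{\cO}\big(u(\cdot,t)-u_0\big),\qquad M^-(t):=\min_{\cO}\big(u(\cdot,t)-u_0\big).
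\]
By comparison, $M^+$ is subadditive and $M^-$ is superadditive. Moreover $M^+-M^-\le C$. So $M^+(t)/t$ and $M^-(t)/t$ have a common limit $-c$, and $M^-(t)\le-ct\le M^+(t)$. Thus $u+ct$ is bounded. By the contraction property, the same is true for every solution. In particular, if $(v,c')$ solves (E), then $v-c't+ct$ is bounded, so $c'=c$.
\end{proof}

\end{document}
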